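\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newcommand{\FO}{\textup{FO}\xspace}
\newcommand{\GFO}{\textup{GFO}\xspace}
\newcommand{\GNFO}{\textup{GNFO}\xspace}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\bind}{\textsf{BIND}\xspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{A Short Proof that Interpolation Forces Guarded Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ten Cate and Comer proved that every guarded logic with Craig interpolation
contains the guarded-negation fragment. We give a short proof of their theorem,
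for arbitrary abstract logics and for formulas with free variables.
Interpolation is applied at one step of one induction, in which self-guarded
formulas count as atoms, and no normal form is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two well-known decidable fragments of first-order logic (\FO) generalize modal
logic by means of guards. The \emph{guarded fragment} (\GFO)~\cite{ANB98}
attaches a guard to each quantifier. The \emph{guarded-negation fragment}
(\GNFO)~\cite{BCS15} attaches one to each negation, and leaves existential
quantification unrestricted. Every sentence of the former can be expressed in
the latter.

The two fragments differ with respect to the \emph{Craig Interpolation
Property} (CIP)~\cite{Craig57}, which asks that every valid entailment pass
through a formula in the vocabulary shared by its two sides. This property
fails for \GFO~\cite{HM02} and holds for \GNFO~\cite{BBC18}. Ten Cate and
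Comer~\cite[Theorem~4.3]{CC25} showed that nothing less than \GNFO will repair
the failure. Informally:
\begin{quote}
A logic that extends \GFO, satisfies mild closure conditions, and has CIP can
express every formula of \GNFO.
\end{quote}

We give a simpler proof of this result (Theorem~\ref{thm:main} below). The
task is to express an unguarded quantification $\exists z\,\psi(\overline{x},z)$.
Following~\cite{CC25}, one does this by interpolation, provided one can
already express both $\psi$ and a variant $\psi^*(z)$ in which the variables
$\overline{x}$ have been traded for unary predicates. The obstacle is that
$\psi^*$ is longer than $\psi$ and has more quantifiers, so an induction on
formulas does not supply it. Our observation is that the passage from $\psi$
to $\psi^*$ only replaces self-guarded pieces by other self-guarded pieces. If
\emph{all} self-guarded formulas of the logic are given size zero, then $\psi$
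and $\psi^*$ have the same size, and the induction hypothesis supplies both.

\subsubsection*{Related Work.}
The only earlier proof known to us is that of ten Cate and Comer, given
in~\cite{CC23} for fragments of \FO and in~\cite{CC25} for abstract logics.
It defines an operation \bind on existential-conjunctive formulas, and
establishes a composition law, an implication and a second-order
characterization for it \cite[Propositions~4.6--4.8]{CC25}. One induction with
interpolation shows that the results of \bind are expressible
\cite[Lemma~4.9]{CC25}. A second induction with interpolation, which calls the
first, yields all conjunctive queries \cite[Proposition~4.4]{CC25}. The theorem
then follows from a normal form for \GNFO in terms of unions of conjunctive
queries~\cite{BCS15}.

We keep two of their ingredients. Our map $\psi\mapsto\psi^*$ is their \bind,
applied to self-guarded formulas in place of atoms, and the entailment that we
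interpolate is theirs. These ingredients have predecessors in turn: the
strategy of simulating variables by unary predicates and removing the
predicates by interpolation goes back to ten Cate~\cite{Cate05}, and a fresh
relation serving as a guard appears in known counterexamples to CIP for \GFO
(see~\cite{HM02,JW21}). Treating self-guarded formulas as atoms is also the
idea behind the normal form of~\cite{BCS15}. Our contribution is to make that
idea the measure of the induction. This removes the inner induction and its
interpolation argument, the composition law, and the detour through conjunctive
queries and the normal form.

\subsubsection*{Outline.}
Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:gfo} states
and proves the theorem. The proof relies on no cited result.
Section~\ref{sec:discussion} comments on the hypotheses.

\section{Preliminaries}
\label{sec:prelim}

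Our setting is that of~\cite{CC25}. Signatures are finite and relational,
structures are non-empty, and an \emph{atom} is a formula $R(\overline{x})$ or
$x=y$.

\subsubsection*{Abstract Logics.}
A \emph{logic} $L$ consists of formulas and a satisfaction relation
$M,g\models\varphi$ between structures, assignments and formulas. Each formula
$\varphi$ comes with a signature $\sig(\varphi)$ and a finite set
$\free(\varphi)$ of free variables, and its truth value is unaffected by other
symbols and variables. Relation symbols may be renamed injectively. Nothing
else is assumed about the syntax, and $L$ need not be contained in \FO. The
logic has \emph{CIP} if, whenever $\gamma\models\chi$ for $L$-formulas $\gamma$
and $\chi$, some $L$-formula $\vartheta$ satisfies
\[
\gamma\models\vartheta\models\chi,\qquad
\sig(\vartheta)\subseteq\sig(\gamma)\cap\sig(\chi),\qquad
\free(\vartheta)=\free(\gamma)\cap\free(\chi).
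\]

We combine atoms and $L$-formulas by first-order connectives and quantifiers,
with the usual meaning, whether or not the result belongs to $L$. Such a
formula is \emph{expressible} (in $L$) if it is equivalent to an $L$-formula
with the same signature and free variables. We write $\GNFO\preceq L$ if all
\GNFO-formulas are expressible.

If $\beta$ has free variables $u_1,\dots,u_k$ and $R$ is a $k$-ary symbol of
$\delta$, then the \emph{substitution} $\delta[R/\beta]$ says that $\delta$
holds once $R$ is reinterpreted as the relation defined by $\beta$. It has the
free variables of $\delta$ and the signature
$(\sig(\delta)\setminus\{R\})\cup\sig(\beta)$.

\section{Repairing Interpolation for \texorpdfstring{\GFO}{GFO}, Revisited}
\label{sec:gfo}

An atom $\alpha$ is a \emph{guard} for $\varphi$ if
$\free(\varphi)\subseteq\free(\alpha)$. With $\alpha$ ranging over atoms, the
two fragments have the grammars
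\begin{align*}
\GFO:\quad \varphi &::= \top \mid \alpha \mid \varphi\land\varphi \mid
  \varphi\lor\varphi \mid \lnot\varphi \mid
  \exists\overline{x}(\alpha\land\varphi),\\
\GNFO:\quad \varphi &::= \top \mid \alpha \mid \varphi\land\varphi \mid
  \varphi\lor\varphi \mid \exists x\,\varphi \mid \alpha\land\lnot\varphi,
\end{align*}
where the final clause of each requires $\alpha$ to be a guard for $\varphi$.

\subsection{Guarded Logics}

A formula $\varphi$ is \emph{self-guarded} if it entails a formula
$\exists\overline{z}\,\alpha$ with the same free variables as $\varphi$, where
$\alpha$ is an atom and $\overline{z}$ may be empty. Every formula with at most
one free variable is self-guarded, by $x=x$ or $\exists x(x=x)$.

\begin{defi}[{\cite[Definition~4.2]{CC25}}]
\label{def:guarded}
A logic $L$ is a \emph{guarded logic} if the following are expressible in it:
\begin{enumerate}
\item[(G1)] all self-guarded \GFO-formulas;
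\item[(G2)] all substitutions of self-guarded $L$-formulas for relation symbols
  in $L$-formulas;
\item[(G3)] the conjunction and the disjunction of any two $L$-formulas.
\end{enumerate}
\end{defi}

\subsection{Minimality of \texorpdfstring{\GNFO}{GNFO} among Guarded Logics with CIP}

\begin{thm}[ten Cate and Comer]
\label{thm:main}
Every guarded logic $L$ with CIP satisfies $\GNFO\preceq L$.
\end{thm}

Fix a guarded logic $L$. We will derive the theorem from a statement about the
following class of formulas.

\begin{defi}
A \emph{block} is a self-guarded formula expressible in $L$. A \emph{positive
combination} is a formula given by a finite syntax tree with blocks at its
leaves and $\land$, $\lor$ or quantifiers $\exists x$ at its inner nodes. Its
\emph{size} is the number of inner nodes.
\end{defi}

\begin{prop}
\label{prop:positive}
If $L$ has CIP, then every positive combination is expressible.
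\end{prop}

We first unpack Definition~\ref{def:guarded} into rules for making blocks.

\begin{lem}
\label{lem:blocks}
The following are blocks:
\begin{enumerate}
\item[(a)] $\top$, all atoms, and $\lnot P(x)$ for unary $P$;
\item[(b)] $\beta\land\varphi$, if $\beta$ is a block, $\varphi$ is
  expressible, and $\free(\varphi)\subseteq\free(\beta)$;
\item[(c)] $\exists\overline{y}\,\beta$, if $\beta$ is a block;
\item[(d)] $\alpha\land\lnot\varphi$, if $\varphi$ is expressible and $\alpha$
  is a guard for it.
\end{enumerate}
\end{lem}

\begin{proof}
All of these formulas are self-guarded; for (c), note that
$\beta\models\exists\overline{z}\,\alpha$ gives
$\exists\overline{y}\,\beta\models\exists\overline{y}\exists\overline{z}\,\alpha$.
Expressibility follows from (G1) in case (a) and from (G3) in case (b). In case
(c) there is nothing to do if $\beta$ is a sentence. For the remaining cases,
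let $\overline{u}$ list the free variables of $\beta$, respectively $\alpha$,
and let $R$ be fresh. Then
\[
\exists\overline{y}\,\beta \equiv
  \big(\exists\overline{y}\,R(\overline{u})\big)[R/\beta]
\qquad\text{and}\qquad
\alpha\land\lnot\varphi \equiv
  \big(\alpha\land\lnot R(\overline{u})\big)[R/(\alpha\land\varphi)].
\]
Each right-hand side substitutes a block into a self-guarded \GFO-formula, so
(G1) and (G2) apply.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
We use induction on size, for all signatures at once. Blocks are expressible by
definition, and (G3) takes care of $\land$ and $\lor$. So let
$\varphi=\exists z\,\psi$, with free variables $\overline{x}=x_1,\dots,x_n$.
Choose fresh unary symbols $P_1,\dots,P_n$ and a fresh $(n+1)$-ary symbol~$G$.

For each leaf $\beta$ of $\psi$, let $I$ be the set of those $i$ such that
$x_i$ is free in $\beta$ and is not bound by a quantifier above this leaf.
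Replace the leaf by
\[
\beta^* := \exists (x_i)_{i\in I}
  \Big(\beta\land\bigwedge_{i\in I}P_i(x_i)\Big),
\]
and call the result $\psi^*$. Each $\beta^*$ is a block by
Lemma~\ref{lem:blocks}(a)--(c). Thus $\psi^*$ is a positive combination
\emph{of the same size as $\psi$}, and the induction hypothesis shows that both
$\psi$ and $\psi^*$ are expressible. Since $\psi^*$ has no free variable other
than $z$, it is in fact a block. By Lemma~\ref{lem:blocks}(a)--(c) and (G3),
$L$ therefore expresses
\[
\gamma(\overline{x}) := \exists z\big(G(\overline{x},z)\land\psi\big)
\qquad\text{and}\qquad
\chi(\overline{x}) :=
  \lnot P_1(x_1)\lor\dots\lor\lnot P_n(x_n)\lor\exists z\,\psi^*.
\]

\medskip\noindent\textbf{Claim:}
Let $N$ be a structure and $g$ an assignment.
\begin{enumerate}
\item[(i)] If $g(x_i)\in P_i^N$ for all $i$, then $N,g\models\varphi$ implies
  $N,g\models\exists z\,\psi^*$.
\item[(ii)] If $P_i^N=\{g(x_i)\}$ for all $i$, then the converse holds too.
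\end{enumerate}

\noindent\emph{Proof of claim:}
When either tree is evaluated under $g$, a leaf is reached only with
assignments $h$ such that $h(x_i)=g(x_i)$ for all $i$ in its set $I$. In (i),
$\beta$ implies $\beta^*$ under such an $h$, because the values $h(x_i)$ are
witnesses. In (ii), they are the only possible witnesses, so $\beta^*$ implies
$\beta$ under $h$. Both implications pass from the leaves to the root, since
$\land$, $\lor$ and $\exists$ are monotone. This proves the claim.

\medskip
Clearly $\gamma\models\varphi$, and $\varphi\models\chi$ by (i). CIP now gives
an $L$-formula $\vartheta(\overline{x})$ with
$\gamma\models\vartheta\models\chi$ and
$\sig(\vartheta)\subseteq\sig(\varphi)$. Given a $\sig(\varphi)$-structure $M$
and an assignment $g$, expand $M$ to $N$ by letting $G$ be the full relation
and $P_i$ the singleton $\{g(x_i)\}$. In $N$ under $g$ we have
\[
\varphi\;\Longrightarrow\;\gamma\;\Longrightarrow\;\vartheta
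\;\Longrightarrow\;\chi\;\Longrightarrow\;\exists z\,\psi^*
\;\Longrightarrow\;\varphi,
\]
the last step by (ii). Neither $\varphi$ nor $\vartheta$ mentions the new
symbols, so they also agree in $M$ under $g$. Hence $\vartheta\equiv\varphi$,
and $\varphi$ is expressible.\footnote{\label{fn:pad}Should $\vartheta$ omit a
symbol $R$ of $\varphi$, conjoin the valid \GFO-sentence
$\top\lor\exists\overline{u}\,R(\overline{u})$ to make the signatures match.}
\end{proof}

The theorem can now be read off from the grammar of \GNFO.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The positive combinations include $\top$ and the atoms, and are closed under
$\land$, $\lor$ and $\exists$. They are closed under guarded negation as well:
if $\alpha$ is a guard for a positive combination $\varphi$, then $\varphi$ is
expressible by Proposition~\ref{prop:positive}, so $\alpha\land\lnot\varphi$ is
a block by Lemma~\ref{lem:blocks}(d). Thus every \GNFO-formula is a positive
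combination, and is expressible by Proposition~\ref{prop:positive}.
\end{proof}

\begin{exa}
The formula
$\varphi(x)=\exists z\exists w\,(R(x,z)\land R(z,w)\land R(w,x))$ has size $4$
when its atoms are taken as leaves. The induction step produces
\[
\psi^*(z)=\exists w\,\Big(\,
  \boxed{\exists x(R(x,z)\land P(x))}\land
  \boxed{R(z,w)}\land
  \boxed{\exists x(R(w,x)\land P(x))}\,\Big),
\]
where the boxes mark the leaves. As a first-order formula, $\psi^*$ has more
atoms and more quantifiers than $\varphi$. As a positive combination, it has
size $3$.
\end{exa}

\section{Discussion}
\label{sec:discussion}

The proof uses (G2) only to substitute into the two \GFO-formulas
$\exists\overline{y}\,R(\overline{u})$ and $\alpha\land\lnot R(\overline{u})$,
so the theorem holds with (G2) restricted to these. The last step of the proof
in~\cite{CC25} also substitutes into arbitrary unions of conjunctive queries.
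As in~\cite{CC25}, the interpolants are unique up to equivalence, so
$\Delta$-interpolation may replace CIP. Also as there, interpolation is needed
for formulas and not just for sentences. We have not addressed the separate
results of~\cite{CC25} on the two-variable, forward and fluted fragments.

Finally, we have taken (G2) in the sense in which the proofs of~\cite{CC25} use
it. The definitions there can be read more narrowly in two respects. For a
logic with CIP, neither reading affects the substitutions $\delta[R/\beta]$ in
Lemma~\ref{lem:blocks}, and so neither affects the theorem. (In both cases,
signatures are matched as in footnote~\ref{fn:pad}.)
\begin{enumerate}
\item The $L$-formula provided for $\delta[R/\beta]$ might retain $R$ as an
idle symbol. It then entails its own copy with $R$ renamed to a fresh symbol,
and an interpolant is an equivalent formula without $R$.

\item Substitution might be granted only when the atom witnessing that $\beta$
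is self-guarded is not an equality. Suppose that the witness for $\beta$ is
$\exists\overline{z}(u=v)$. For a fresh binary symbol $E$, let $\rho_E$ be a
\GFO-sentence saying that $E$ is reflexive, and let
$\beta_E:=\beta\land\exists\overline{z}\,E(u,v)$. Then $\beta_E$ may be
substituted, and it agrees with $\beta$ in all models of $\rho_E$. With a
second fresh symbol $F$, we obtain the entailment
\[
\rho_E\land\delta[R/\beta_E]\;\models\;\lnot\rho_F\lor\delta[R/\beta_F]
\]
between expressible formulas. Taking $E$ and $F$ to be full shows that any
interpolant is equivalent to $\delta[R/\beta]$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ANB98}
H.~Andr\'eka, I.~N\'emeti, and J.~van Benthem.
Modal languages and bounded fragments of predicate logic.
\emph{Journal of Philosophical Logic}, 27:217--274, 1998.

\bibitem{BBC18}
V.~B\'ar\'any, M.~Benedikt, and B.~ten Cate.
Some model theory of guarded negation.
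\emph{Journal of Symbolic Logic}, 83(4), 2018.

\bibitem{BCS15}
V.~B\'ar\'any, B.~ten Cate, and L.~Segoufin.
Guarded negation.
\emph{Journal of the ACM}, 62(3), 2015.

\bibitem{Cate05}
B.~ten Cate.
Interpolation for extended modal languages.
\emph{Journal of Symbolic Logic}, 70(1):223--234, 2005.

\bibitem{CC23}
B.~ten Cate and J.~Comer.
Craig interpolation for guarded fragments.
arXiv:2304.08086, 2023.

\bibitem{CC25}
B.~ten Cate and J.~Comer.
Craig interpolation for decidable first-order fragments.
\emph{Logical Methods in Computer Science}, 21(3):22:1--22:23, 2025.
arXiv:2310.08689. Conference version in FoSSaCS 2024.

\bibitem{Craig57}
W.~Craig.
Three uses of the Herbrand--Gentzen theorem in relating model theory and proof
theory.
\emph{Journal of Symbolic Logic}, 22(3):269--285, 1957.

\bibitem{HM02}
E.~Hoogland and M.~Marx.
Interpolation and definability in guarded fragments.
\emph{Studia Logica}, 70(3):373--409, 2002.

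\bibitem{JW21}
J.~C. Jung and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in the guarded and
two-variable fragments.
In \emph{Proceedings of LICS}, 2021. arXiv:2007.01597.

\end{thebibliography}

\end{document}
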